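# One Likelihood for Every Decision: The Price of Updating Ambiguous Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the likelihood of a signal is partially identified, updating on every admissible likelihood can dilate beliefs and make free information harmful. The best ex-ante plan avoids this, but it must be recomputed for each prior and each decision problem. We ask whether one way of revising beliefs can match all such plans up to a constant factor in worst-case expected loss, whatever the ambiguity. This is possible if and only if decisions have two actions or there are at most three states. In these cases, Bayes' rule applied to a single, suitably chosen likelihood suffices. With four states and three actions, every updating rule can lose an arbitrarily large factor. For a treatment decision about a binary health status, the factor is at most $e$, and updating is never worse than ignoring the result. If the ambiguity comes from an imperfect reference test, the factor is one, even for tests that the standard protocol dilates completely.

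## 1. Introduction

A Bayesian can interpret evidence without knowing what it will be used for. One posterior serves every decision, and acting on it is the best plan ex ante. Ambiguity breaks this link. If the likelihood is only known to lie in a set, conditioning on each of its members can widen the range of probabilities after every realization. This is *dilation* (Seidenfeld and Wasserman, 1993). Obradović and Ziegler (2026) show that clinical guidance prescribes exactly this procedure, that it can harm a maximin clinician, and that it can dilate beliefs for tests that pass regulatory benchmarks.

Their analysis identifies when the protocol fails, which raises the question of what should replace it. A clinician could commit to the plan that minimizes worst-case expected loss before seeing the result. That plan, however, is specific to the patient's pre-test probability, the available treatments, and the stakes. It cannot be printed on a package insert, and it need not be consistent with any post-test belief. This is the familiar conflict between consequentialism and dynamic consistency (Machina, 1989; Epstein and Le Breton, 1993). It is known that one cannot generally have both. We determine when the conflict has a bounded cost.

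We call an *updating rule* any procedure that turns a test result into a ranking of actions without looking at the menu. Its *price* is the largest ratio, over all priors and menus, between its worst-case expected loss and that of the best plan. Our main result is that a bounded price is attainable for every form of ambiguity **if and only if there are two actions or at most three states**. The bounds do not depend on the identified set or on the number of possible results. They are achieved by ordinary Bayesian updating on one likelihood, which cannot dilate. The impossibility applies to every updating rule and every attitude toward ambiguity.

We then sharpen the result for a binary health status. The table collects the findings for $m$ states and menus of $k$ actions.

| Setting | Attainable price |
|---|---|
| $m=2$, imperfect reference test, any $k$ | $1$ |
| $m=2$, any ambiguity | at most $e(k-1)$ |
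| $k=2$, any $m$, any ambiguity | at most $8m^3$ |
| $m=3$, any ambiguity | at most $Ck^4$ |
| $m\ge4$ and $k\ge3$ | unbounded for every rule |

By contrast, the standard protocol has an unbounded price already in the first row.

The paper contributes first to the literature on updating under ambiguity. Conditioning is ex-ante optimal under rectangularity (Epstein and Schneider, 2003; Grünwald and Halpern, 2011). Outside that case, existing work lets updating depend on the decision problem (Hanany and Klibanoff, 2007), accepts dynamic inconsistency (Siniscalchi, 2011), changes the ex-ante criterion (Lim and Park, 2026), or designs rules that preclude dilation (Gul and Pesendorfer, 2021; Tang, 2022). Lim (2026) characterizes when conditional minimax preserves the set of priors. Closest to our question, van Ommen et al. (2016) seek minimax posteriors for coarsened data that do not depend on the loss, and obtain them for special message structures or special losses. We allow arbitrary ambiguity and arbitrary losses.

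Second, the paper contributes to robust testing and partial identification. Huber and Strassen (1973) show that one likelihood ratio is minimax at every threshold when two hypotheses are described by 2-alternating capacities. Kaido and Zhang (2019) apply this to incomplete models. De Oliveira, Ishii and Lin (2026) obtain a least informative experiment when the state is binary and the correlation between sources is unknown. In general, the least favorable distribution changes with the loss (Grünwald and Dawid, 2004). Our positive results are approximate Huber–Strassen theorems that need no structure on the ambiguity and cover three hypotheses. They share the goal of omniprediction (Gopalan et al., 2022), where, however, a single distribution generates the data.

Section 2 defines updating rules and their price. Section 3 shows what is at stake. Section 4 states the main results. Section 5 treats sampling uncertainty, Section 6 gives an illustration, and Section 7 concludes. All proofs are in the Appendix.

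## 2. Setting

A patient's health status $y$ lies in a set $Y$ with $m$ elements. We write $Y=\{0,1\}$ when $m=2$. A test yields a result $t$ in a finite set $T$. An *experiment* $\theta=(\theta_i)_{i\in Y}$ lists the distribution $\theta_i$ of $t$ given $y=i$. The clinician knows that the true experiment lies in a nonempty compact set $\Theta$. We discard results that are impossible under every $\theta\in\Theta$ and every status.

The leading example is an *imperfect-reference study* (Emerson et al., 2018; Obradović, 2022). Participants receive the test $t$ and a finite-valued reference test $r$. The data identify $P(t,r)$. Knowledge of the reference's performance identifies $P(y,r)$, with $P(y=i)>0$ for all $i$. The set $\Theta$ collects the experiments $\theta_i(t)=P(t\mid y=i)$ generated by all joint distributions with these two margins.

A decision problem consists of a full-support pre-test probability $\pi$ on $Y$ and a finite menu $D$. We identify an action with its loss vector $\ell\in\mathbb R_+^m$. A *plan* $\delta$ assigns a lottery over $D$ to each result. Following Gilboa and Schmeidler (1989), it is evaluated by
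$$R(\delta):=\max_{\theta\in\Theta}\ \sum_{i\in Y}\pi_i\sum_{t\in T}\theta_i(t)\sum_{\ell\in D}\delta(\ell\mid t)\,\ell_i .$$
Let $R^*:=\min_\delta R(\delta)$ be the loss under the best plan. Let $R^0:=\min_{\ell\in D}\sum_i\pi_i\ell_i$ be the loss from ignoring the result.

Any utility function fits this description once $\ell_i$ is defined as the shortfall from the best action for status $i$. Then $R$ is the worst-case expected cost of misdiagnosis. This is the most demanding normalization for the ratios studied below.

### 2.1 Updating Rules and Their Price

**Definition 1.** Given $\Theta$, an *updating rule* assigns to each $\pi$ and each result $t$ a possibly random linear order $\succeq$ on $\mathbb R^m_+$ such that $\ell\le\ell'$ implies $\ell\succeq\ell'$. Facing a menu, the clinician takes its highest-ranked action.

The substantive restriction is that the ranking does not depend on the menu. Any method of forming posterior beliefs qualifies when it is combined with a monotone decision criterion and a fixed tie-breaking rule. Examples are full Bayesian, maximum likelihood, proxy, and contraction updating, with maximin, $\alpha$-maximin, or smooth preferences.

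The simplest rules are Bayesian. A *report* assigns to each result a possibly random nonzero vector $q(t)\in\mathbb R_+^m$, which does not depend on $\pi$. Its *Bayes rule* treats $q(t)$ as the likelihood. It ranks actions by $\sum_i\pi_iq_i(t)\ell_i$, lowest first, and breaks ties lexicographically in favor of lower losses. The posterior is a single distribution, so dilation cannot occur. For binary $y$, a report is one likelihood ratio per result.

**Definition 2.** The *price* of a rule on $k$-action menus is the smallest $K$ such that its induced plan $\delta$ satisfies $R(\delta)\le KR^*$ for every $\pi$ and every menu with at most $k$ actions. Let $K(m,k)$ be the supremum, over all $T$ and $\Theta$, of the infimum price over all rules.

## 3. Why Does the Updating Rule Matter?

For binary tests, Obradović and Ziegler (2026) show that dilation requires $\Theta$ to contain an uninformative experiment. With more than two results, a nearly perfect test can dilate as well.

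**Proposition 1.** *For every $\eta\in(0,1/2)$, there is an imperfect-reference study with binary $y$ such that:*

1. *some plan misclassifies each status with probability $\eta$ under every $\theta\in\Theta$;*
2. *full Bayesian updating yields the set of post-test probabilities $[0,1]$ after every result.*

*Any rule that depends on the result only through this set has price at least $1/(2\eta)$ on two-action menus.*

The reference makes few errors, but they could all fall on any one rare result. The protocol guards against this after every result, although it cannot be true of all results at once.

One might hope that a better rule removes the loss entirely. In general, none does.

**Proposition 2.** $K(2,2)\ge 9/8$.

In the example behind Proposition 2, the best plan treats after a certain result when unnecessary treatment is costly, but not when it is cheap. No belief rationalizes this behavior. The relevant question is therefore whether the loss can be kept bounded.

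## 4. When Is Updating Nearly Optimal?

**Theorem 1.** *Let $m,k\ge2$. Then $K(m,k)<\infty$ if and only if $k=2$ or $m\le3$. More precisely:*

**(a)** *For every $m$ and $\Theta$, there is a nonrandom report whose Bayes rule has price at most $8m^3$ on two-action menus.*

**(b)** *There is an absolute constant $C$ such that, for $m\le3$ and every $\Theta$, some nonrandom report has a Bayes rule with price at most $Ck^4$ on $k$-action menus, simultaneously for all $k$.*

**(c)** *Let $m\ge4$ and $k\ge3$. For every integer $M\ge2$, there is an imperfect-reference study with $M^3+m$ results under which every updating rule has price at least $M/36$.*

The proofs reduce decision problems to the task of ruling out one status after each result. The achievable worst-case error rates for this task form a frontier, and different points on the frontier may require unrelated plans. A report must approximate all of them at once.

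With two actions, only pairwise frontiers matter. They are curves, and errors along them add up geometrically. With three states, the frontier is a surface, and this summation fails. We instead show that any three potentially conflicting points on the surface have a common substitute that is cheap for each. The Knaster–Kuratowski–Mazurkiewicz lemma then produces a consistent likelihood. The geometric step was suggested by Scarf's (1967) primitive sets and by Schnyder's (1989) link between three-dimensional orders and planarity.

With four states, two of them can be used to single out an individual result. Some menus then make that result matter alone, while another makes it matter as part of a large group. The required choices form a cycle.

**Remark 1.** Part (c) also holds if the clinician may hedge by choosing the highest-ranked lottery over the menu. Parts (a) and (b) also hold for an arbitrary compact set of joint distributions of $(t,y)$, with $q(t)$ read as an unnormalized posterior. They therefore cover ambiguous priors and the setting of Grünwald and Halpern (2011).

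When the price is unbounded, it nevertheless grows slowly as results become rare.

**Proposition 3.** *Let $\varepsilon$ be the smallest positive value of $\max_{\theta\in\Theta}\theta_i(t)$ over $i$ and $t$. For all $m,k\ge2$, some nonrandom report has price at most $C_{m,k}\,(3+\log_2(1/\varepsilon))^{m-2}$, where $C_{m,k}$ depends only on $m$ and $k$.*

### 4.1 Binary Health Status

For a binary status, the constant is small, and the rule can also be made harmless.

**Theorem 2.** *Let $m=2$. For every $\Theta$, there is a random report such that, for every $\pi$ and every menu with at most $k\ge2$ actions, its Bayes plan satisfies*
$$R(\delta)\le\min\{R^0,\ e(k-1)R^*\}.$$

Thus, whichever experiment in $\Theta$ is true, following the report is weakly better than ignoring the test. The loss from updating identified by Obradović and Ziegler (2026) disappears. For a decision between treating and not treating, the worst-case loss is also within a factor $e$ of the best plan.

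The construction averages the optimal plans for different thresholds so that they become nested. It adapts the randomized strategy for online bidding (Chrobak et al., 2008). Nested decompositions of a related kind appear in interpolation theory (Cwikel and Keich, 2001).

### 4.2 Imperfect References

In an imperfect-reference study with binary $y$, nothing is lost. Consider the quadratic program
$$\min_x\ \sum_tP(t)h(t)^2,\qquad h(t):=\frac{\sum_rx(t,r)}{P(t)},\tag{1}$$
subject to $0\le x(t,r)\le P(t,r)$ and $\sum_tx(t,r)=P(y=1,r)$ for all $r$. Here $x(t,r)$ is a candidate value of $P(t,r,y=1)$. Let $\theta^*\in\Theta$ be the experiment generated by a solution.

**Theorem 3.** *In every imperfect-reference study with binary $y$, the Bayes rule of the report $q(t)=(\theta^*_0(t),\theta_1^*(t))$ attains $R^*$ for every $\pi$ and every menu. Moreover, the following are equivalent:*

1. *$R^*=R^0$ in every decision problem;*
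2. *$\Theta$ contains an experiment with $\theta_0=\theta_1$;*
3. *for every $U\subseteq T$,*
$$\sum_r\max\{0,\ P(y=1,r)-P(t\notin U,r)\}\le P(y=1)\,P(t\in U).$$

The proof uses the exchange argument for lexicographically optimal flows (Megiddo, 1974; Fujishige, 1980) to construct a least favorable experiment in the sense of Huber and Strassen.

For binary $t$ and non-singleton $\Theta$, condition 2 is the criterion for dilation in Obradović and Ziegler (2026). Proposition 1 shows that dilation and condition 2 come apart for graded tests. It is condition 2 that continues to characterize when a test has no guaranteed value.

## 5. Statistical Inference

Theorem 2 places no structure on $\Theta$. It therefore applies directly to a confidence set, even though sampling uncertainty can destroy the structure used in Theorem 3.

**Corollary 1.** *Let $m=2$, and let $\widehat\Theta$ be a nonempty compact set that contains the true experiment with probability at least $1-\gamma$. Construct the report of Theorem 2 from $\widehat\Theta$. With probability at least $1-\gamma$, its true expected loss is at most $\min\{R^0,e(k-1)\widehat R^*\}$ simultaneously for all $\pi$, $k$, and $k$-action menus. Here $\widehat R^*$ is the loss of the best plan for $\widehat\Theta$.*

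An exact confidence set for $P(t,r)$ thus yields a finite-sample guarantee, with no correction for the number of patients or decisions that use the report.

## 6. Empirical Illustration: Chest CT Scans

In the study of Ai et al. (2020), revisited by Obradović and Ziegler (2026), the counts for $(t,r)=(0,0),(0,1),(1,0),(1,1)$ are $105$, $21$, $308$, and $580$. We treat these frequencies as the population and take the reference to be perfectly specific.

If the reference's sensitivity is $0.90$, program (1) gives a likelihood ratio of one after either result. The report leaves the pre-test probability unchanged, whereas the standard protocol dilates it. The report becomes informative once sensitivity exceeds about $0.907$. At $0.95$, the likelihood ratios are $1.14$ after a positive scan and $0.43$ after a negative scan. A pre-test probability of $1/3$ then becomes $0.36$ or $0.18$.

## 7. Conclusion and Policy Implications

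For two-action decisions or up to three states, ambiguous evidence can be summarized by one likelihood at a bounded cost. For a binary condition evaluated against an imperfect reference, there is no cost. This suggests that performance studies report the likelihood ratios from (1), which clinicians can use with existing nomograms. For differential diagnosis among four or more conditions with three or more options, no summary that ignores the menu offers a uniform guarantee. Guidance must then be written for the decision at hand.

The boundary in Theorem 1 is exact, but we do not claim that the constants are. We show only that $9/8\le K(2,2)\le e$, and our constant for three states is far too large for practical use.

## Appendix: Proofs

### A.1 Proofs for Section 3

**Proof of Proposition 1.** Let $P(y=1)=1/2$, and let the binary reference err with probability $\eta$ under each status. Let $t=(r,g)$, where the grade $g$ is independent of $r$ and uniform on $N\ge1/\eta$ values. Acting on the first component of $t$ gives part 1.

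Each result has probability $1/(2N)\le\eta/2$, and each pair $(y,r)$ has probability at least $\eta/2$. Hence the patients with any given result may be all sick, all healthy, or any mixture. This gives part 2.

Take $\pi$ uniform and $D=\{(1,0),(0,1)\}$. A rule that behaves identically after all results loses $1/2$, while $R^*\le\eta$. ∎

**Proof of Proposition 2.** Let $T=\{t_1,\dots,t_5\}$ and $\Theta=\{\theta,\theta'\}$, where
$$16\theta_0=(1,4,0,11,0),\qquad 16\theta_1=(0,4,0,0,12),$$
$$16\theta_0'=(0,0,2,14,0),\qquad 16\theta_1'=(2,0,8,0,6).$$
Take $\pi$ uniform and $D_\lambda=\{(32\lambda,0),(0,32)\}$, and call the first action treatment. Let $\varphi_\lambda$ be the probability of treating after $t_1$. Acting optimally after the other results, whose best actions do not conflict across $\theta$ and $\theta'$, gives the losses
$$\max\{4+\varphi_1,\ 4-2\varphi_1\}\ \text{ for }D_1,\qquad\max\{4+4\varphi_4,\ 10-2\varphi_4\}\ \text{ for }D_4.$$
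So $R^*=4$ and $R^*=8$, respectively. Any rule that treats under $D_4$ also treats under $D_1$, so $\varphi_1\ge\varphi_4$. Its price is at least $\max\{1+\varphi_1/4,\ 1+(1-\varphi_4)/4\}\ge9/8$. ∎

### A.2 Two Actions

For $S\subseteq T$, let $c_i(S):=\max_{\theta\in\Theta}\theta_i(S)$. Each $c_i$ is monotone, subadditive, and at most one. Let $B:=\lceil\log_2(1/\varepsilon)\rceil$, with $\varepsilon$ as in Proposition 3. Partitions may have empty cells.

**Lemma A1.** *Let $T'\subseteq T$ and $I\subseteq Y$ with $|I|\ge2$. There is a map $q^I:T'\to[0,1]^I$ such that:*

*(i) $c_i(\{t:q_i^I(t)\le x\})\le2(B+2)^{|I|-2}x$ for all $i\in I$ and $x\ge0$;*

*(ii) for every partition $(S_j)_{j\in I}$ of $T'$ and every $t\in T'$, some $j\in I$ has $q^I_j(t)\le2c_j(S_j)$.*

*Proof.* Let $\Gamma:=\{0\}\cup\{2^{-n}:0\le n\le B\}$. For each partition, round the numbers $c_j(S_j)$ up to $\Gamma$. This at most doubles them. Keep the coordinatewise minimal vectors $\beta$ so obtained, and fix a partition $(S_j(\beta))_j$ that generates each. Set $q_i^I(t):=\min\{\beta_i:t\in S_i(\beta)\}$, or $1$ if there is no such $\beta$.

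For (ii), take a minimal $\beta$ below the rounded vector of the given partition, and take the $j$ with $t\in S_j(\beta)$.

Claim (i) is trivial for $x\ge1$. For $x<1$, the set in question is covered by the sets $S_i(\beta)$ with $\beta_i\le x$. Two minimal vectors that agree in all but one coordinate coincide, so at most $(B+2)^{|I|-2}$ of them share a value of $\beta_i$. The elements of $\Gamma$ not exceeding $x$ sum to at most $2x$. Subadditivity gives (i). ∎

**Proof of Theorem 1(a).** Apply Lemma A1 with $T'=T$ to every pair of states, and set $q_i:=\min_{j\ne i}q_i^{\{i,j\}}$. Then
$$c_i(\{q_i\le x\})\le2(m-1)x.\tag{2}$$
In particular, $q_i(t)=0$ implies $c_i(\{t\})=0$, so $q(t)\ne0$.

Let $D=\{\ell,\ell'\}$. Define $I:=\{i:\ell_i>\ell_i'\}$, $J:=\{j:\ell_j<\ell_j'\}$, and $g_i:=\pi_i|\ell_i-\ell_i'|$. If $I$ or $J$ is empty, the rule picks a dominant action. Otherwise, let $S$ be the set of results after which an optimal plan picks $\ell$ with probability at least $1/2$. Then $g_ic_i(S)\le2R^*$ for $i\in I$, and $g_jc_j(T\setminus S)\le2R^*$ for $j\in J$.

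Fix $t$. By (ii), for every $(i,j)\in I\times J$, either $g_iq_i(t)\le4R^*$ or $g_jq_j(t)\le4R^*$. So either the first inequality holds for all $i\in I$, or the second holds for all $j\in J$. Therefore
$$\min\Big\{\sum_{i\in I}g_iq_i(t),\ \sum_{j\in J}g_jq_j(t)\Big\}\le4(m-1)R^*.$$
The Bayes rule picks $\ell$ only if the first sum is the smaller, and $\ell'$ only if the second is. Hence it picks the worse action for a state $i$ only if $q_i(t)\le4(m-1)R^*/g_i$. By (2), such errors cost at most $8(m-1)^2R^*$ per state. The loss $\min\{\ell_i,\ell'_i\}$ common to both actions contributes at most $R^*$. The total is at most $(1+8m(m-1)^2)R^*\le8m^3R^*$. ∎

### A.3 Three States

For nonempty $I\subseteq Y$, the *block* $T_I$ is the set of results $t$ with $\{i:c_i(\{t\})>0\}=I$. The blocks partition $T$. Fix a nonempty block.

Call $\alpha\in\mathbb R_+^I$ *attainable* if some partition $(S_i)_{i\in I}$ of $T_I$ has $c_i(S_i)\le\alpha_i$ for all $i$. Call $q:T_I\to(0,\infty)^I$ *$\kappa$-accurate* if, for every attainable $\alpha$ and every $i\in I$,
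$$c_i(E_i(\alpha))\le\kappa\alpha_i,\qquad E_i(\alpha):=\Big\{t\in T_I:\frac{\alpha_i}{q_i(t)}\ge\frac{\alpha_j}{q_j(t)}\text{ for all }j\in I\Big\}.$$
We set $q_j(t)=0$ for $j\notin I$.

**Lemma A2.** *If $q$ is $\kappa$-accurate, then for every $\theta\in\Theta$, every $\pi$, and every menu with at most $k$ actions, the results in $T_I$ contribute at most $\kappa m^2k^2(k+1)^{m-1}R^*$ to the expected loss of its Bayes rule.*

*Proof.* Let $\ell^*(t)$ be an action that an optimal plan takes with probability at least $1/k$ after $t$. For all $j$ and $z>0$,
$$z\,c_j(\{t:\pi_j\ell_j^*(t)\ge z\})\le kR^*.\tag{3}$$
Fix $\ell\in D$ and $i\in I$ with $x:=\pi_i\ell_i>0$. Let $S\subseteq T_I$ be the set of results after which the Bayes rule picks $\ell$.

For $t\in S$, set $z_i:=x/m$. For $j\in I\setminus\{i\}$, let $z_j$ be the smallest number $\pi_j\ell_j'$, with $\ell'\in D$, such that $\pi_j\ell'_jq_j(t)\ge z_iq_i(t)$. Let $z_j:=\infty$ if there is none.

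Since $\ell$ is chosen at $t$, every $\ell'\in D$ has $\sum_j\pi_j\ell_j'q_j(t)\ge xq_i(t)$. One term is therefore at least $z_iq_i(t)$, and so $\pi_j\ell_j'\ge z_j$ for some $j\in I$. Assign each $t'\in T_I$ to such a $j$ for $\ell'=\ell^*(t')$. By (3), the vector $\alpha_j:=kR^*/z_j$ is attainable. Since $z_iq_i(t)\le z_jq_j(t)$ for all $j\in I$, we have $t\in E_i(\alpha)$.

As $t$ ranges over $S$, at most $(k+1)^{m-1}$ vectors $\alpha$ arise, and all have $\alpha_i=mkR^*/x$. Hence $x\,c_i(S)\le\kappa mk(k+1)^{m-1}R^*$. Sum over the at most $km$ pairs $(\ell,i)$. States outside $I$ give $T_I$ probability zero. ∎

If $|I|=1$, then $q\equiv1$ is $1$-accurate. If $|I|\ge2$, apply Lemma A1 with $T'=T_I$. By (i), $q^I$ is positive. By (ii), $t\in E_i(\alpha)$ implies $q_i^I(t)\le2\alpha_i$. Hence
$$q^I\text{ is }4(B+2)^{|I|-2}\text{-accurate.}\tag{4}$$

**Proof of Proposition 3.** Combine (4) with Lemma A2 and sum over the blocks. ∎

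It remains to remove the factor $B+2$ when $|I|=3$. Let $\mathcal A\subseteq\mathbb Z^3$ be nonempty, bounded below, and closed under increasing any coordinate. A *jump of size $n$* from a point proceeds as follows. Choose an axis, change each of the other two coordinates by an integer of absolute value at most $n$, and move to the lowest point of $\mathcal A$ on the resulting line parallel to that axis, provided there is one. Let $W(a,n)$ be the set of points reachable from $a$ in at most four jumps of size $n$. Then
$$|W(a,n)|\le\big(1+3(2n+1)^2\big)^4.\tag{5}$$

**Lemma A3.** *Let $a^1,a^2,a^3\in\mathcal A$ and $u\in\mathbb R^3$ satisfy $a^i_i-u_i\ge a^i_j-u_j$ for all $i,j$. Then there is $b\in\mathcal A$ such that, for each $i$, $d_i:=a_i^i-b_i\ge0$ and $b\in W(a^i,d_i+1)$.*

*Proof.* **Step 1: a boundary point.** Adding a constant to all coordinates of $u$ preserves the hypothesis. Add the least constant for which $\lfloor u\rfloor\in\mathcal A$. Then $u^-:=\lceil u\rceil-(1,1,1)\notin\mathcal A$. Pass from $u^-$ to $\lfloor u\rfloor$ one coordinate at a time. After relabeling the axes, we obtain points
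$$p\notin\mathcal A,\qquad g:=p+(1,0,0)\in\mathcal A,\qquad u_j-1\le g_j\le u_j\ \text{ for all }j.$$
Since $a^i\not\le u^-$, some coordinate of $a^i-u$ is nonnegative, and so $a_i^i\ge u_i$. Thus $\rho_i:=a_i^i-g_i\ge0$. The hypothesis also gives $a^i_j\le g_j+\rho_i+1$.

**Step 2: a first jump.** If $a^i_j\le g_j-\rho_i$ for both $j\ne i$, set $x^i:=a^i$ and $h_i:=\rho_i$. Otherwise, $|a^i_j-g_j|\le\rho_i+1$ for some $j\ne i$. A jump of size $\rho_i+1$ along the third axis then reaches the lowest point $x^i$ of $\mathcal A$ on the line through $g$, and we set $h_i:=0$. In both cases,
$$0\le h_i\le\rho_i,\qquad x_i^i=g_i+h_i,\qquad x^i_j\le g_j-h_i\quad(j\ne i).$$
Let $J:=\{1\}\cup\{i:h_i>0\}$. If $j\notin J$, then $x^j\le g$ and $x^j\not\le p$, so $x^j_1=g_1$ and $x_j^j=g_j$. If $i\in J$, then $x^i_j\le p_j$ for both $j\ne i$. Because $p\notin\mathcal A$ and $x^i\in\mathcal A$, we obtain the following fact.

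> **(F)** Let $i\in J$. A line parallel to axis $i$ whose other coordinates satisfy $x^i_j\le z_j\le p_j$ meets $\mathcal A$. The $i$-th coordinate of its lowest point lies in $(p_i,x_i^i]$, and $x^i_i\le p_i+h_i+1$.

**Step 3: a sufficient condition.** For $i\in J$ and $j\ne i$, say that $j$ *locates* $i$ if at most two jumps of size $\max\{h_i,h_j\}+1$ lead from $x^j$ to a point $w$ with $w_j\in\{p_j,g_j\}$ and $p_i<w_i\le x^i_i$.

Suppose that some $i\in J$ is located by both other indices. Obtain $b$ from $x^i$ by lowering the two other coordinates in turn as far as possible within $\mathcal A$. These are two jumps of size zero. Then $b\le x^i$, $b_i=x_i^i$, and $b$ is the lowest point of $\mathcal A$ in each of these two directions.

For the index $i$, we have $d_i=\rho_i-h_i\ge0$. If Step 2 used a jump, then $h_i=0$ and that jump has size $d_i+1$. So $b\in W(a^i,d_i+1)$.

For $j\ne i$, we have $d_j=\rho_j+(g_j-b_j)\ge\rho_j+h_i\ge h_j+h_i$. The jump in Step 2 and the locating jumps therefore have size at most $d_j+1$. From $w$, one more jump along the third axis reaches $b$. It changes coordinate $i$ by at most $h_i\le d_j$. Since $b_j\le p_j\le w_j\le g_j$, it changes coordinate $j$ by at most $g_j-b_j\le d_j$. So $b\in W(a^j,d_j+1)$.

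**Step 4: finding such an $i$.** Every $j\notin J$ locates every $i\in J$. If $i=1$, take $w=x^j$. If $i\ne1$, jump along axis $i$ on the line with coordinates $(p_1,p_j)$. This jump has size one, and (F) applies.

For distinct $i,j\in J$ with third index $l$, draw an arrow $j\to i$ if $x^i_l\le x^j_l$, keeping one arrow in case of a tie. If $j\to i$, jump from $x^j$ along axis $i$ on the line with coordinates $(p_j,x^j_l)$. This jump has size $h_j+1$. Fact (F) applies because $x^i_l\le x^j_l\le p_l$, so $j$ locates $i$.

We are done if some $i\in J$ receives an arrow from every other member of $J$. Otherwise $J=\{1,2,3\}$ and the arrows form a cycle. Choose $i$ with the largest $h_i$, and write the cycle as $j\to l\to i\to j$. Then $l$ locates $i$. The jump for $j\to l$ reaches a point whose $j$-th coordinate is $p_j$ and whose $l$-th coordinate is within $h_l+1\le h_i+1$ of $p_l$. A second jump, along axis $i$ on the line with coordinates $(p_j,p_l)$, shows by (F) that $j$ locates $i$ too. ∎

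**Lemma A4.** *If $|I|=3$, there is a $4\kappa_0$-accurate map on $T_I$, where*
$$\kappa_0:=\sum_{d\ge0}2^{-d}\big(1+3(2d+3)^2\big)^4<\infty.$$

*Proof.* Let $I=\{1,2,3\}$ and $L:=B+1$. Define
$$\mathcal A:=\{a\in\mathbb Z^3:\ a_i\ge-L\text{ for all }i,\ \ (2^{a_1},2^{a_2},2^{a_3})\text{ is attainable}\},$$
and let $\mathcal A_0:=\mathcal A\cap[-L,0]^3$. For each $b\in\mathcal A$, fix a partition with $c_i(S_i(b))\le2^{b_i}$. For $a\in\mathcal A_0$, let $Z_i(a)$ be the union of the sets $S_i(b)$ over all $b\in\mathcal A$ with $d:=a_i-b_i\ge0$ and $b\in W(a,d+1)$. By (5) and subadditivity,
$$c_i(Z_i(a))\le\kappa_02^{a_i}.\tag{6}$$
Moreover, $Z_i(a)=\emptyset$ if $a_i=-L$, since every result in $T_I$ has $c_i(\{t\})>2^{-L}$.

Fix $t\in T_I$. Let $G_i$ be the set of $u\in\mathbb R^3$ for which some $a\in\mathcal A_0$ has both $t\notin Z_i(a)$ and $a_i-u_i=\max_j(a_j-u_j)$. Each $G_i$ is a finite union of closed cones. The three sets have no common point. Otherwise, Lemma A3 would give a point $b$ for the corresponding $a^1,a^2,a^3$. Since $t\in S_i(b)$ for some $i$, we would have $t\in Z_i(a^i)$, a contradiction.

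The lemma of Knaster, Kuratowski and Mazurkiewicz (1929) states the following. If each face of a simplex, including the simplex itself, is covered by the closed sets indexed by that face's vertices, then all these sets have a common point.

Consider the triangle whose $i$-th vertex is $-3L$ times the $i$-th unit vector. On the edge opposite vertex $i$, we have $u_i=0$ and $u_j<-L$ for some $j$. Then $a_j-u_j>0\ge a_i-u_i$ for all $a\in\mathcal A_0$, so this edge misses $G_i$. If the $G_i$ covered the triangle, the lemma would therefore give a common point. Hence some $u(t)$ lies outside all three sets. This means that
$$a\in\mathcal A_0\ \text{ and }\ a_i-u_i(t)=\max_j\big(a_j-u_j(t)\big)\quad\Longrightarrow\quad t\in Z_i(a)\ \text{ and }\ a_i>-L.\tag{7}$$

Set $q_i(t):=2^{u_i(t)}$. Fix an attainable $\alpha$ and an index $i$. If $\alpha_i\ge1/4$, then $c_i(E_i(\alpha))\le1\le4\kappa_0\alpha_i$. Otherwise, define $a$ by truncating to $[-L,0]$ the numbers $\lceil\log_2\alpha_i\rceil+1$ in coordinate $i$ and $\lceil\log_2\alpha_j\rceil$ in each coordinate $j\ne i$. Since every $c_j$ is at most one, $a\in\mathcal A_0$.

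Let $t\in E_i(\alpha)$, and let $j$ maximize $a_j-u_j(t)$. By (7), $a_j>-L$. If $j\ne i$, then
$$a_j-u_j(t)<\log_2\alpha_j+1-u_j(t)\le\log_2\alpha_i+1-u_i(t)\le a_i-u_i(t),$$
a contradiction. So $j=i$. Thus $t\in Z_i(a)$ and $a_i>-L$, and the latter gives $2^{a_i}\le4\alpha_i$. By (6), $c_i(E_i(\alpha))\le4\kappa_0\alpha_i$. ∎

**Proof of Theorem 1(b).** There are at most seven blocks. Each admits a $4\kappa_0$-accurate map: the constant map if $|I|=1$, the map in (4) if $|I|=2$, and the map of Lemma A4 if $|I|=3$. Apply Lemma A2 and sum over the blocks. ∎

For a set of joint distributions, as in Remark 1, let $c_i(S):=\max_PP(t\in S,y=i)$ and delete the factors $\pi_i$. Sections A.2 and A.3 then apply without other changes.

### A.4 Four States

**Proof of Theorem 1(c).** Let $N:=M^3$, and choose $\eta>0$ with $\eta\sum_{n=1}^NM^n\le1$. The results are $t_1,\dots,t_N$ and $o_1,\dots,o_m$. In the study, the states are equally likely. The reference reveals $y$, except that it returns an indeterminate value "?" with probability $\eta$ when $y=2$ and with probability $(N-1)\eta$ when $y=3$.

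Let $mP(t_n,r)$ equal $\eta$ for $r=1$ and for $r={?}$, $\eta(M^n-1)$ for $r=3$, $\eta M^{-n}$ for $r=4$, and zero otherwise. Put the remaining mass of $r=i$ on $o_i$. Then $o_i$ occurs only in state $i$, and $\Theta$ consists of the experiments
$$\theta_1(t_n)=\eta,\qquad\theta_2(t_n)=\eta x_n,\qquad\theta_3(t_n)=\eta(M^n-x_n),\qquad\theta_4(t_n)=\eta M^{-n},$$
where $x$ ranges over all probability vectors on $\{1,\dots,N\}$.

Let $\pi$ be uniform. Let $a_i(z)$ be the action that loses $mz/\eta$ in state $i$ and nothing otherwise. Taking it after $t_n$ adds $z\theta_i(t_n)/\eta$ to the expected loss. Consider the menus
$$\begin{aligned}D&:=\{a_2(4M^2),\ a_1(1)\},\\D_n'&:=\{a_1(2),\ a_3(M^{1-n}),\ a_4(M^{n+1})\},\\D_n''&:=\{a_3(2M^{1-n}),\ a_2(M^2),\ a_4(M^{n+2})\}.\end{aligned}$$
Each menu contains a costless action after each $o_i$. Summing geometric series gives the following bounds.

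- For $D$, taking $a_2$ after every $t_j$ gives $R^*\le4M^2$.
- For $D_n'$, taking $a_3$ for $j<n$, $a_1$ for $j=n$, and $a_4$ for $j>n$ gives $R^*\le6$.
- For $D_n''$, taking $a_3$ for $j\le n$ and $a_4$ for $j>n$ gives $R^*\le6M$.

Fix any updating rule. To cover Remark 1, allow it to choose the highest-ranked lottery, identified with its expected loss vector. Say that the realized ranking at $t_n$ *passes* a menu if its choice puts weight at least $1/2$ on the action listed first. In that case, half of that action's loss vector is coordinatewise below the chosen vector, and so it is ranked weakly above every action in the menu. Passing $D$, $D_n'$, and $D_n''$ would give
$$a_2(2M^2)\succeq a_1(1)\succeq a_3(M^{1-n})\succeq a_2(M^2).$$
This is impossible, since $a_2(M^2)$ is ranked strictly above $a_2(2M^2)$. So, for each $n$, the ranking at $t_n$ fails one of these three menus with probability at least $1/3$. One of the following cases occurs.

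- For some $n$, this menu is $D_n'$. When $x_n=0$, each of the other two actions costs $M$ at $t_n$. Thus $R(\delta)\ge M/6$.
- For some $n$, it is $D_n''$. When $x_n=1$, each of the other two actions costs $M^2$ at $t_n$. Thus $R(\delta)\ge M^2/6$.
- For every $n$, it is $D$. Then $R(\delta)\ge N/6=M^3/6$.

In each case, $R(\delta)\ge(M/36)R^*$ and $R(\delta)>0$. Together with parts (a) and (b), this proves the theorem. ∎

### A.5 Binary Health Status

Write $\theta_i(\varphi):=\sum_t\theta_i(t)\varphi(t)$. Given $\pi$ and $D$, let $\ell^1,\dots,\ell^n$ be the undominated extreme points of the convex hull of $D$, ordered by increasing loss in state $0$. For $j<n$, define
$$w_j:=\pi_1(\ell_1^j-\ell_1^{j+1})>0,\qquad\lambda_j:=\pi_0(\ell_0^{j+1}-\ell_0^j)/w_j .$$
The $\lambda_j$ are strictly increasing. Let $\underline R:=\pi_0\ell_0^1+\pi_1\ell_1^n$.

Every plan is weakly dominated by one that uses only these actions. If such a plan picks an index above $j$ with probability $\varphi_j(t)$, its expected loss under $\theta$ is
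$$\underline R+\sum_{j<n}w_j\big[\lambda_j\theta_0(\varphi_j)+\theta_1(1-\varphi_j)\big].\tag{8}$$
In particular, $R^0=\underline R+\sum_jw_j\min\{\lambda_j,1\}$. The Bayes rule of a report with likelihood ratio $\Lambda(t):=q_1(t)/q_0(t)\in[0,\infty]$ has $\varphi_j(t)=\Pr(\Lambda(t)>\lambda_j)$.

**Proof of Theorem 2.** For $\lambda>0$ and $\varphi:T\to[0,1]$, let
$$R_\lambda(\varphi):=\max_{\theta\in\Theta}\big[\lambda\theta_0(\varphi)+\theta_1(1-\varphi)\big],\qquad f(\lambda):=\min_\varphi R_\lambda(\varphi)\le\min\{\lambda,1\}.$$
The function $f$ is nondecreasing and $f(\lambda)/\lambda$ is nonincreasing. So $f$ is continuous, and it is either positive everywhere or identically zero. In the latter case, each result is possible under only one status, and reporting that status is optimal. Assume $f>0$.

For $v>0$, consider the sets $\{\varphi:R_\lambda(\varphi)\le v\}$ over those $\lambda$ with $f(\lambda)\le v$. They are nonempty, compact, convex, and nested. Let $\varphi^v$ be the element of least Euclidean norm in their intersection, which is measurable in $v$. For every $\theta\in\Theta$,
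$$\theta_1(1-\varphi^v)\le v\ \text{ for all }v,\qquad\lambda\theta_0(\varphi^v)+\theta_1(1-\varphi^v)\le v\ \text{ for }v\ge f(\lambda).$$
Define
$$\psi_\lambda(t):=\max\Big\{0,\ 1-\int_0^{ef(\lambda)}\big(1-\varphi^v(t)\big)\frac{dv}v\Big\}.$$
This is continuous and nonincreasing in $\lambda$. Since $\int_{f(\lambda)}^{ef(\lambda)}dv/v=1$, we have $\psi_\lambda\le\int_{f(\lambda)}^{ef(\lambda)}\varphi^v\,dv/v$. Hence, for every $\theta\in\Theta$,
$$\lambda\theta_0(\psi_\lambda)+\theta_1(1-\psi_\lambda)\le\int_{f(\lambda)}^{ef(\lambda)}\lambda\theta_0(\varphi^v)\frac{dv}v+\int_0^{ef(\lambda)}\theta_1(1-\varphi^v)\frac{dv}v\le ef(\lambda).$$

The ratio $f(\lambda)/\min\{\lambda,1\}$ is nonincreasing on $(0,1]$ and nondecreasing on $[1,\infty)$. So the set where $ef(\lambda)<\min\{\lambda,1\}$ is either empty or an open interval $(\lambda_-,\lambda_+)$ containing $1$. If it is empty, put $\lambda_-=\lambda_+=1$.

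Let $\bar\psi_\lambda$ equal $1$ for $\lambda<\lambda_-$, $\psi_\lambda$ for $\lambda_-\le\lambda<\lambda_+$, and $0$ for $\lambda\ge\lambda_+$. Then
$$R_\lambda(\bar\psi_\lambda)\le\min\{ef(\lambda),\lambda,1\}\quad\text{for all }\lambda>0.$$
Since $\bar\psi_\lambda(t)$ is nonincreasing and right-continuous in $\lambda$, there is a random $\Lambda(t)\in[0,\infty]$ with $\Pr(\Lambda(t)>\lambda)=\bar\psi_\lambda(t)$. Report this likelihood ratio. By (8),
$$R(\delta)\le\underline R+\sum_{j<n}w_j\min\{ef(\lambda_j),\lambda_j,1\}\le R^0 .$$
Equation (8) also gives $R^*\ge\underline R$ and $R^*\ge\underline R+w_jf(\lambda_j)$ for each $j<n$. Therefore $R(\delta)\le\underline R+e(k-1)(R^*-\underline R)\le e(k-1)R^*$. ∎

Corollary 1 follows because the bound holds for every experiment in the set used to construct the report.

**Proof of Theorem 3.** Let $x^*$ solve (1), with associated $h^*$. Write $x(U,r):=\sum_{t\in U}x(t,r)$.

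If $h^*(t)>h^*(t')$, then for every $r$ either $x^*(t,r)=0$ or $x^*(t',r)=P(t',r)$. Otherwise, moving a small mass from $(t,r)$ to $(t',r)$ would lower the objective. Let $U=\{t:h^*(t)>c\}$ for some $c$. For each $r$, it follows that either $x^*(U,r)=0$ or $x^*(T\setminus U,r)=P(t\notin U,r)$. Thus, for every feasible $x$,
$$x^*(U,r)=\max\{0,\ P(y=1,r)-P(t\notin U,r)\}\le x(U,r).\tag{9}$$
Since $P(t\in U)$ and $P(y=1)$ are fixed, summing over $r$ gives
$$\theta_1^*(U)\le\theta_1(U)\quad\text{and}\quad\theta_0^*(U)\ge\theta_0(U)\qquad\text{for all }\theta\in\Theta.\tag{10}$$
The ratio $\theta_1^*(t)/\theta_0^*(t)$ is a strictly increasing function of $h^*(t)$. So, under the Bayes rule of $\theta^*$, each $\varphi_j$ in (8) is the indicator of such a set $U$. By (10), the rule's expected loss is largest at $\theta^*$. At $\theta^*$, no plan does better than the Bayes plan. Hence $R(\delta)=R^*$.

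For the equivalence, suppose that condition 2 holds. Under the uninformative experiment no plan beats $R^0$, which gives condition 1. The corresponding $x$ has $\sum_rx(U,r)=P(y=1)P(t\in U)$ for every $U$. Since $x(U,r)\ge\max\{0,P(y=1,r)-P(t\notin U,r)\}$, condition 3 follows.

Suppose instead that condition 2 fails. Then $h^*$ is not constant, and its mean is $P(y=1)$. Let $U:=\{t:h^*(t)>P(y=1)\}$. Then $\sum_rx^*(U,r)>P(y=1)P(t\in U)$, so condition 3 fails by (9). Also, $\theta_1^*(U)>\theta_0^*(U)$. By (10), with a uniform prior and zero-one loss, diagnosing illness exactly on $U$ gives a worst-case loss below $1/2=R^0$. So condition 1 fails. ∎
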